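# Domino tableaux and the Schützenberger involution for all semisimple Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every semisimple Lie algebra we define domino tableaux by explicit inequalities and parity conditions. We construct a bijection between them and the fixed points of the Schützenberger–Lusztig involution on the crystal $B(\lambda)$. For $\mathfrak{sl}_n$ this is the bijection of Berenstein and Kirillov. It comes from a model of $B(\lambda)$ by patterns of Gelfand–Tsetlin type, on which the involution is a product of commuting involutions of Bender–Knuth type.

## 0. Introduction

A semistandard tableau is *self-evacuating* if it is fixed by Schützenberger's involution $\mathbf S$. Stembridge [15] used canonical bases to show that the self-evacuating tableaux of a given shape are equinumerous with the domino tableaux of that shape. Berenstein and Kirillov explained this by a conjugation.

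**Theorem 0.1** ([2]). *On tableaux with entries at most $n$, let $\mathbf D=t_{n-1}t_{n-3}\cdots$ be the product of alternate Bender–Knuth involutions. Then $\mathbf S=\mathbf P\mathbf D\mathbf P^{-1}$ for an explicit product $\mathbf P$ of the $t_i$. Hence $\mathbf P$ maps the fixed points of $\mathbf D$, which are the domino tableaux, bijectively onto the self-evacuating tableaux.*

The tableaux of shape $\lambda$ form the crystal $B(\lambda)$ of $\mathfrak{sl}_n$. By work of Lusztig [12, Chapter 21] and Berenstein–Zelevinsky [3], $\mathbf S$ has an analogue on $B(\lambda)$ for every semisimple Lie algebra.

Several ways of computing it are known. Morier-Genoud [13] gave piecewise-linear formulas, Lenart [9] realized it in the alcove model, and Santos [14] gave an evacuation algorithm for symplectic tableaux. On Lakshmibai–Seshadri paths [10] it is reversal followed by $w_0$, which describes its fixed points by symmetric chains in the Bruhat order. To our knowledge, none of these supplies an analogue of $\mathbf D$, or of domino tableaux, outside type $A$.

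In this paper we extend Theorem 0.1 to every semisimple Lie algebra and every highest weight (Theorems 1.3 and 1.4). In types $B$ and $C$ the new domino tableaux are again tilings of Young diagrams.

The main step is a system of coordinates on all of $B(\lambda)$. It differs from the string coordinates of [4, 11], whose inequalities in general type are indexed by trails in fundamental modules. Our inequalities are read off from the poset of positive coroots, and each ties together at most three neighbouring positions, even for $F_4$ and $E_8$.

The coordinates lie on the diagonal of a growth diagram which computes $\mathbf S$ (Theorem 1.5). The construction draws on several earlier ideas.

- For standard tableaux, the passage from a symmetric diagram to its diagonal appears in [8].
- Our proofs use the geometric lifting of [4]. Liftings of $\mathbf S$ appear in [5, 13].
- The lifted local rules are instances of the moves between Deodhar tori of double braid varieties [6].
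- Cutting out $B(\lambda)$ by two tropicalized unipotent characters is due to Berenstein and Kazhdan [1].

Section 1 contains the definitions, the main results and the bijection. Sections 2 and 3 contain the proofs. In the Appendix we write out the definitions type by type.

## 1. Main results

Let $\mathfrak g$ be a complex semisimple Lie algebra with Dynkin diagram $I$, simple roots $\alpha_i$, weight lattice $X$ and Weyl group $W$. Let $w_0$ be the longest element, let $N$ be its length, and write $w_0\alpha_i=-\alpha_{i^*}$.

For dominant $\lambda$, the crystal $B(\lambda)$ has operators $e_i,f_i$ and highest element $b_\lambda$. Its involution $\mathbf S$ is determined by $\mathbf Sf_i=e_{i^*}\mathbf S$. For $J\subset I$, let $\mathbf S_J$ act on each $J$-component of $B(\lambda)$ as the involution of that component.

To a connected subdiagram $\Gamma$, numbered as in Bourbaki, we attach a dominant root $\theta$ of $\Gamma$ and positive coroots $\gamma_1,\dots,\gamma_n$ of $\Gamma$, with $\gamma_n=\theta^\vee$.

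**(I)** In types $A_r$ and $C_r$, $\theta$ is the highest root, $n=r$, and $\gamma_k=\alpha_1^\vee+\dots+\alpha_k^\vee$.

**(II)** In the other types, $\theta^\vee$ is the highest coroot, whose height is odd. The list $\gamma_1,\dots,\gamma_{n-1}$ consists of the coroots with $\langle\theta,\gamma\rangle=1$ and $\operatorname{ht}\gamma<\frac12\operatorname{ht}\theta^\vee$, in weakly increasing order of height.

The diagram $B_2=C_2$ may be treated in either way.

**Lemma-Definition 1.1.** *No sum $\gamma_k+\gamma_l$ is a coroot. There is a unique word $(d_1,\dots,d_n)$ with $\gamma_k=s_{d_1}\cdots s_{d_{k-1}}\alpha_{d_k}^\vee$ for all $k$. The palindrome $(d_1,\dots,d_n,\dots,d_1)$ is a reduced word for $s_\theta$.*

The proof and a table of these words are in the Appendix.

A *link* of $\Gamma$ is a pair $(k,L)$, where $L$ is a possibly empty multiset of indices smaller than $k$, such that $\gamma_k-\sum_{j\in L}\gamma_j$ is a simple coroot. We always have $|L|\le2$.

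Given $\lambda\in X$ and integers $c_1,\dots,c_{n-1}$, put $\lambda^{(k)}=\lambda-c_1\alpha_{d_1}-\dots-c_k\alpha_{d_k}$ and
$$M_k=\min\big(c_k,\langle\lambda^{(k-1)},\alpha_{d_k}^\vee\rangle\big)\quad(k<n),\qquad M_n=\langle\lambda^{(n-1)},\alpha_{d_n}^\vee\rangle. \tag{1.1}$$

**Definition.** A *$\Gamma$-strip starting at $\lambda$* is a sequence of integers $(c_1,\dots,c_{n-1};a_1,\dots,a_n)$ such that, with $a_k'=M_k-a_k$, every link $(k,L)$ satisfies
$$a_k\ge\sum_{j\in L}(c_j-a_j'),\qquad a_k'\ge\sum_{j\in L}(c_j-a_j). \tag{1.2}$$
The strip *ends* at the weight
$$s_{d_1}\cdots s_{d_{n-1}}\big(\lambda^{(n-1)}-a_n\alpha_{d_n}\big). \tag{1.3}$$

Fix a chain $I=J_0\supset J_1\supset\dots\supset J_p=\emptyset$ as follows. Choose a connected component $\Gamma_m$ of $J_{m-1}$, let $\theta_m$ be its root, and put
$$J_m=\{j\in J_{m-1}:\langle\theta_m,\alpha_j^\vee\rangle=0\}.$$
This is a variant of Kostant's cascade [7].

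A *pattern of shape $\lambda$* is a sequence of $p$ strips, the $m$-th being a $\Gamma_m$-strip. The first starts at $\lambda$, and each of the others starts where the preceding one ends. The *weight* of the pattern is the end of the last strip. Denote the set of patterns by $Pat(\lambda)$. The $M_k$ are concave, so this is the set of lattice points of a convex polyhedron.

Let $t_m$ replace every $a_k$ by $a_k'$ in the $m$-th strip. This preserves (1.2). It moves the end of that strip by a multiple of $\theta_m$, which does not affect the numbers (1.1) of later strips. Thus $t_1,\dots,t_p$ are commuting involutions of $Pat(\lambda)$. Put
$$\mathbf D=t_1t_2\cdots t_p.$$

**Proposition-Definition 1.2.** *Call $(c_1,\dots,c_{n-1})$ a domino strip if all the $M_k$ are even and every link satisfies*
$$M_k\ge\sum_{j\in L}(2c_j-M_j). \tag{1.4}$$
*Its end is (1.3) with $a_n=M_n/2$. A domino tableau of shape $\lambda$ is a sequence of domino strips for $\Gamma_1,\dots,\Gamma_p$, joined as in a pattern. The domino tableaux are naturally identified with the fixed points of $\mathbf D$ on $Pat(\lambda)$.*

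Indeed, a pattern is fixed exactly when $a_k=a_k'=M_k/2$ throughout, and then (1.2) becomes (1.4).

Our main result concerns the map $\mathbf P$ defined in (1.6) below.

**Theorem 1.3.** *For every $\mathfrak g$ and every dominant $\lambda$, the map $\mathbf P$ is a weight-preserving bijection from the domino tableaux of shape $\lambda$ onto the fixed points of $\mathbf S$ in $B(\lambda)$.*

This follows at once from Proposition-Definition 1.2 and part (a) of a stronger result.

**Theorem 1.4.**

(a) *The map $\mathbf P:Pat(\lambda)\to B(\lambda)$ is a weight-preserving bijection, and*
$$\mathbf S=\mathbf P\mathbf D\mathbf P^{-1}.$$

(b) *The $m$-th strip of a pattern $T$ ends at the highest weight of the $J_m$-component of $\mathbf P(T)$. Moreover, $\mathbf S_{J_m}=\mathbf P\,t_{m+1}\cdots t_p\,\mathbf P^{-1}$.*

**Remark.** Part (b) contains a branching rule. If $\mu$ is $J_1$-dominant, the multiplicity in $V(\lambda)$ of the simple Levi module with highest weight $\mu$ is the number of $\Gamma_1$-strips from $\lambda$ to $\mu$.

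To define $\mathbf P$ we introduce growth diagrams. Let $\mathbf i,\mathbf j$ be reduced words for $w_0$. Consider the grid of points $(k,l)$ with $0\le k,l\le N$, where $k$ increases upwards and $l$ to the right. The horizontal edge ending at $(k,l)$ has letter $i_l$, and the vertical edge ending there has letter $j_k$.

Put $w_{0,0}=w_0$ and
$$w_{k,l}=\min(w_{k,l-1},\,w_{k,l-1}s_{i_l})=\min(w_{k-1,l},\,s_{j_k}w_{k-1,l}),$$
where the minimum is the shorter element. The two recursions agree because the left and right $0$-Hecke actions on $W$ commute. An edge is *live* if $w$ is the same at both ends, and *dead* otherwise. The bottom and left borders are dead. On the top and right borders $w=1$, so they are live.

A *growth diagram* is an array of weights $\mu_{k,l}\in X$ obeying the following rules. If an edge starts at a vertex carrying $(w,\mu)$, the weight at its end is given by this table.

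| | dead | live |
|---|---|---|
| horizontal, letter $i$ | $s_i\mu$ | $\mu+a\alpha_i$ |
| vertical, letter $j$ | $\mu$ | $\mu+a\,w^{-1}\alpha_j$ |

The integer $a$ is the *label* of the live edge. Consider a square with horizontal letter $i$, vertical letter $j$, and $(w,\mu)$ at its lower left corner.

**(R1)** If $w\alpha_i\ne\pm\alpha_j$, opposite edges are both live or both dead. We require opposite labels to be equal.

**(R2)** If $w\alpha_i=-\alpha_j$, only the top and right edges are live. We require $a_{\rm right}=a_{\rm top}+\langle\mu,\alpha_i^\vee\rangle$.

**(R3)** If $w\alpha_i=\alpha_j$, all four edges are live. We require
$$a_{\rm left}+a_{\rm top}=a_{\rm bot}+a_{\rm right}=:c,\qquad a_{\rm left}+a_{\rm bot}=\max(c,-\langle\mu,\alpha_i^\vee\rangle).$$

Given $\mu$, either path around a square determines the other. So a growth diagram is freely determined by $\mu_{0,0}$ and the labels along any one monotone path from $(0,0)$ to $(N,N)$.

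The rules are symmetric. The *transpose* $\mu^T_{l,k}=w_{k,l}\mu_{k,l}$ is a growth diagram for the exchanged words, with the same labels on corresponding edges.

For $b\in B(\lambda)$ put $b_0=b$ and $b_l=e_{i_l}^{x_l}b_{l-1}$, with $x_l$ maximal. Then $b_N=b_\lambda$, and $(x_1,\dots,x_N)$ is the *$\mathbf i$-string* of $b$. The *diagram of $b$* is the growth diagram with top border $\mu_{N,l}=\operatorname{wt}b_l$. Finally, an edge of the top or right border leading from $\mu$ to $\mu+a\alpha_i$ has *colabel* $a+\langle\mu,\alpha_i^\vee\rangle$.

**Theorem 1.5.**

(a) *The transpose of the diagram of $b$ is the diagram of $\mathbf Sb$.*

(b) *A growth diagram with $\mu_{N,N}=\lambda$ has all colabels nonnegative if and only if $\lambda$ is dominant and it is the diagram of an element of $B(\lambda)$.*

We now choose the words. The reflection $s_{\theta_m}$ fixes the roots of $J_m$ and makes all other positive roots of $J_{m-1}$ negative. So the longest elements satisfy $w_{J_{m-1}}=w_{J_m}s_{\theta_m}$, with lengths adding. Hence the palindromes of $\Gamma_p,\dots,\Gamma_1$, in this order, form a reduced word for $w_0$. Take this *cascade word* for both $\mathbf i$ and $\mathbf j$.

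**Lemma 1.6.** *Among the $2n-1$ diagonal squares belonging to the palindrome of $\Gamma_m$, the first $n-1$ have only dead edges, the next is of type (R2), and the last $n-1$ are of type (R3).*

*Proof.* The element $\pi=s_{\theta_1}\cdots s_{\theta_{m-1}}$ fixes the roots of $J_{m-1}$. By descending induction on $m$, this part of the diagonal begins with $w=\pi s_{\theta_m}$.

Suppose that $w=\pi s_{d_k}\cdots s_{d_n}\cdots s_{d_k}$. This is an involution, and $w\alpha_{d_k}<0$. If $k<n$ then $w\alpha_{d_k}\ne-\alpha_{d_k}$, so all four edges are dead and $w$ becomes $s_{d_k}ws_{d_k}$. If $k=n$, the square is of type (R2) and $w$ becomes $\pi$. The remaining squares are then of type (R3). ∎

Number the last $n$ of these squares by $k=n,\dots,1$, so that square $k$ has letter $d_k$. Read off from it the integers
$$a_k=a_{\rm top},\qquad c_k=a_{\rm left}+a_{\rm top}\quad(\text{the latter for }k<n). \tag{1.5}$$

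If this part of the diagonal ends at a weight $\lambda$, then the upper right corner of square $k$ carries $\lambda^{(k-1)}$, and the part begins at the weight (1.3). Rules (R2) and (R3) say exactly that $a_{\rm top}+a_{\rm right}=M_k$. Thus $a_{\rm right}=a_k'$, and $a_{\rm bot}=c_k-a_k'$ for $k<n$.

The left and top edges of the diagonal squares form a monotone path, which we call the *staircase*. Therefore (1.5) identifies growth diagrams having a given $\mu_{N,N}$ with arbitrary integer arrays $(c,a)$. Transposition keeps the $c_k$ and exchanges $a_k$ with $a'_k$.

**Definition.** Given a pattern $T$, place it on the staircase by (1.5) and complete the growth diagram. If $x_1,\dots,x_N$ are the labels of the top border, put
$$\mathbf P(T)=f_{i_1}^{x_1}\cdots f_{i_N}^{x_N}\,b_\lambda. \tag{1.6}$$

Combining Theorem 1.3 with Stembridge's trace argument [15] gives the following count. The trace argument is not bijective, and we do not give a bijective proof of the product formula itself.

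**Corollary 1.7.** *With $\rho$ the half-sum of the positive roots, the number of domino tableaux of shape $\lambda$ is*
$$\lim_{q\to-1}\ \prod_{\alpha>0}\frac{1-q^{\langle\lambda+\rho,\alpha^\vee\rangle}}{1-q^{\langle\rho,\alpha^\vee\rangle}}.$$

## 2. Proof of Theorem 1.5 and related results

Let $K=\mathbb R((\tau^{-1}))$, and let $K_{>0}$ consist of the series with positive leading coefficient. On $K_{>0}$, the degree turns products into sums and sums into maxima.

Let $G$ be the split adjoint group over $K$ whose root system is dual to that of $\mathfrak g$. Its simple roots are the $\alpha_i^\vee$, and $X$ is the cocharacter lattice of its maximal torus. A torus element $h$ is *positive* if all characters take values in $K_{>0}$ on it. It has a degree $\deg h\in X$.

Fix a pinning $x_i(t),y_i(t)$, generating the unipotent groups $U,U^-$. Let $\chi_i:U\to K$ be the homomorphism with $\chi_i(x_j(t))=\delta_{ij}t$. Put $\bar s_i=x_i(-1)y_i(1)x_i(-1)$, and define $\bar v$ for $v\in W$ by reduced words. We use the standard identities
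$$\bar v\,x_i(t)\,\bar v^{-1}=x_j(t)\ \text{ if }v\alpha_i=\alpha_j,\qquad \bar v\,y_i(t)\,\bar v^{-1}=x_j(-t)\ \text{ if }v\alpha_i=-\alpha_j. \tag{2.1}$$
Put
$$z_i(Q,A)=x_i(Q)\,\bar s_i\,x_i(1/A),\qquad z_i(A)=z_i(A,A)=y_i(1/A)\,A^{\alpha_i}.$$
In the notation of [4], $z_i(A)=x_{-i}(1/A)$. We need the following result.

**Theorem 2.1** ([4, Section 5]; see also [13, Section 2.5]). *For reduced words $\mathbf i,\mathbf i'$ of $w_0$, there is a bijection $A\mapsto A'$ of $K_{>0}^N$, given by subtraction-free rational expressions, such that*
$$z_{i_1}(A_1)\cdots z_{i_N}(A_N)=z_{i_1'}(A_1')\cdots z_{i_N'}(A_N').$$
*If $\deg A$ is the $\mathbf i$-string of $b\in B(\lambda)$, then $\deg A'$ is its $\mathbf i'$-string.*

Say that $g\in G$ has *position* $(w,h)$ if
$$g=\xi\,\bar v\,h\,u,\qquad v=w_0w,\quad \xi,u\in U.$$
We call $(\xi,u)$ a *factorization* of $g$. Let $\psi$ be the anti-automorphism with $x_i(t)\mapsto x_{i^*}(t)$, $y_i(t)\mapsto y_{i^*}(t)$ and $h\mapsto w_0(h)$. It sends $\bar s_i$ to $\bar s_{i^*}$. Thus $\psi(g)$ has position $(w^{-1},w(h))$ and factorization $(\psi u,\psi\xi)$.

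**Lemma 2.2.** *Let $g$ have position $(w,h)$, and put $H=\alpha_i^\vee(h)$.*

(a) *If $w\alpha_i<0$, then $g\bar s_i$ has position $(ws_i,s_i(h))$. Its factorizations $(\xi^+,u^+)$ correspond bijectively to those of $g$ with $\chi_i(u)=0$, by*
$$\xi^+=\xi,\qquad u\bar s_i=\bar s_iu^+.$$

(b) *If $w\alpha_i>0$, then $A=\chi_i(u)$ is independent of the factorization. If $A\ne0$, then $g\bar s_i$ has position $(w,hA^{\alpha_i})$. Its factorizations correspond bijectively to those of $g$, by*
$$\xi^+=\xi\cdot\bar v\,y_i\big(\tfrac1{AH}\big)\bar v^{-1},\qquad u\bar s_i=z_i(A)\,u^+.$$

*Proof.* A factorization is unique up to moving an element of $U\cap\bar v^{-1}U\bar v$ across $\bar vh$. So $\chi_i(u)$ can be made zero if $v\alpha_i>0$, and is determined if $v\alpha_i<0$. Note also that $\bar s_i$ normalizes $\ker\chi_i$.

In (a), the formulas therefore give a factorization of $g\bar s_i$. In (b) they do too: write $u=x_i(A)u'$ and take $u^+=x_i(-1/A)\,\bar s_i^{-1}u'\bar s_i$.

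In both cases $\chi_i(u^+)$ is determined by $g\bar s_i$. It is therefore $0$, respectively $-1/A$, in every factorization of $g\bar s_i$. So the computation can be reversed. ∎

We call $A$ the *$K$-label* of the horizontal step $g\mapsto g\bar s_i$.

Applying $\psi$ gives the corresponding statement for the vertical step $g\mapsto\bar s_{j^*}g$.

- If $w^{-1}\alpha_j<0$, the new position is $(s_jw,h)$. We use factorizations with $\chi_{j^*}(\xi)=0$, and $u^+=u$.
- If $w^{-1}\alpha_j>0$, the $K$-label is $A=\chi_{j^*}(\xi)$. For $A\neq 0$ the new position is $(w,hA^{w^{-1}\alpha_j})$, and $u^+u^{-1}$ lies in the root subgroup of $w^{-1}\alpha_j^\vee$.

In the second case, (2.1) gives
$$u^+=x_i\big(-\tfrac1{AH}\big)\,u\qquad\text{if }w^{-1}\alpha_j=\alpha_i. \tag{2.2}$$

**Lemma 2.3.** *Let $g$ have position $(w,h)$ with $h$ positive. Consider the square with corners $g,\ g\bar s_i,\ \bar s_{j^*}g,\ \bar s_{j^*}g\bar s_i$. If the $K$-labels along one path around it are positive, so are those along the other. Their degrees obey (R1)–(R3) with $\mu=\deg h$.*

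*Proof.* In case (R1), the vertical step does not change $\chi_i(u)$ and the horizontal step does not change $\chi_{j^*}(\xi)$. So opposite $K$-labels are equal.

In case (R2), take a factorization with $\chi_i(u)=0$. Then $A_{\rm right}=\chi_{j^*}(\xi)$. By (2.1), we have $x_{j^*}(t)\bar vh=\bar vh\,x_i(t/H)$. Moving $x_{j^*}(A_{\rm right})$ across gives a factorization with $\chi_{j^*}(\xi)=0$. Hence $A_{\rm top}=A_{\rm right}/H$.

In case (R3), (2.2) and its image under $\psi$ give
$$A_{\rm left}A_{\rm bot}=A_{\rm left}A_{\rm top}+H^{-1}=A_{\rm bot}A_{\rm right}+H^{-1}. \tag{2.3}$$

In each case either path determines the other without subtraction, and taking degrees gives the stated rule. ∎

Let $g=hu$ with $h$ positive and $u\in U$. Form the array
$$g_{k,l}=\bar s_{j_k^*}\cdots\bar s_{j_1^*}\;g\;\bar s_{i_1}\cdots\bar s_{i_l}.$$
By Lemma 2.2(b), its top border has nonzero $K$-labels $A_1,\dots,A_N$ exactly when
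$$u\,\bar s_{i_1}\cdots\bar s_{i_l}\in z_{i_1}(A_1)\cdots z_{i_l}(A_l)\,U\qquad\text{for all }l.$$
By uniqueness in the Bruhat decomposition, the condition for $l=N$ implies the others. It has a unique solution $u$ for each $A$.

Let $Y$ be the set of such $g$ with positive top $K$-labels. Call two elements of $Y$ equivalent if they have the same $\deg h$ and $\deg A$, and call the equivalence classes *points*. By Theorem 2.1, neither $Y$ nor the equivalence depends on $\mathbf i$, and each $b\in B(\lambda)$ defines a point independent of $\mathbf i$.

By Lemma 2.3, all $K$-labels in the array of $g\in Y$ are positive. The element $g_{k,l}$ has position $(w_{k,l},h_{k,l})$, and the weights $\mu_{k,l}=\deg h_{k,l}$ form a growth diagram. This has three consequences.

- For each pair of words, points correspond bijectively to growth diagrams.
- For a given point, $\mu_{k,l}$ depends only on the elements $s_{j_1}\cdots s_{j_k}$ and $s_{i_1}\cdots s_{i_l}$.
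- The map $\psi$ preserves $Y$. It induces an involution of the set of points, which is transposition for every pair of words.

**Lemma 2.4.** *Suppose that $i_1=i$ and $j_1=i^*$. In a growth diagram, add $\pm\alpha_i$ to $\mu_{0,0}$, change the left and bottom borders accordingly, and keep $\mu_{k,l}$ for $k,l\ge1$. The result is a growth diagram.*

*Proof.* The corner square is of type (R2). Every other square of the first column has a dead left edge and, inductively, a live bottom edge. It is therefore of type (R1). The same holds in the first row by symmetry.

The change adds $\mp1$ to all labels in the first column and $\pm1$ to all labels in the first row. This respects (R1) and (R2). ∎

We call this operation a *shift*. On the diagram of $b\in B(\lambda)$ it gives the diagram of $e_ib$ or $f_ib$, whenever that element is nonzero.

**Proof of Theorem 1.5(a).** First let $b=b_\lambda$. Consider the array
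$$\mu_{k,l}=w_{k,l}^{-1}w_{k,0}\lambda.$$
It obeys the edge rules. All its horizontal labels are $0$, and the vertical labels in row $k$ all equal $-\langle w_{k-1,0}\lambda,\alpha_{j_k}^\vee\rangle\ge0$. In a square of type (R3) this number is $-\langle\mu,\alpha_i^\vee\rangle$. So (R1) and (R3) hold, while (R2) follows from the edge rules.

This is the diagram of $b_\lambda$. Its right border $\mu_{k,N}=s_{j_k}\cdots s_{j_1}w_0\lambda$ is the top border of the diagram of the lowest element, as required.

Now suppose that the claim holds for $b$ and that $f_ib\ne0$. The claim is independent of the words, so choose them as in Lemma 2.4. Passing to $f_ib$ changes the right border only by adding $\alpha_{i^*}$ to its first weight $w_0\mu_{0,0}$. The transpose is thus the diagram of $e_{i^*}\mathbf Sb=\mathbf Sf_ib$. ∎

**Lemma 2.5.** *For $g\in Y$, let $(\xi,u)$ be the unique factorization of $g_{N,N}=\bar w_0g\bar w_0$. Then*
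$$\xi=x_{i_1^*}(-B_1)\cdots x_{i_N^*}(-B_N),\qquad u=x_{j_N}(-B_N')\cdots x_{j_1}(-B_1'),$$
*where $B_l,B_k'\in K_{>0}$, and $-\deg B_l$, $-\deg B_k'$ are the top and right colabels.*

*In particular, the right colabels are all nonnegative if and only if $\deg\chi_i(u)\le0$ for all $i$. The same holds for the top colabels and $\xi$. These conditions do not depend on the words.*

*Proof.* The element $g_{N,0}=\bar w_0g$ has a factorization with $\xi=1$. By Lemma 2.2(b) and (2.1), each step along the top border multiplies $\xi$ on the right by $x_{i^*}(-1/(AH))$. The degree of $AH$ is the colabel. Apply $\psi$ to obtain the formula for $u$. Finally, $-\chi_i(u)=\sum_{j_k=i}B_k'$ is a sum of positive terms. ∎

**Proof of Theorem 1.5(b).** In the diagram of $b$, the top colabels are the numbers $\varphi_{i_l}(b_{l-1})\ge0$, where $\varphi_i(b)=\max\{t:f_i^tb\neq0\}$. By part (a), the right colabels are nonnegative too.

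Conversely, take a point with nonnegative colabels, and put $\mu=\mu_{0,0}$. If $\beta_k$ is the $k$-th right colabel, then $\mu_{k,N}=s_{j_k}\mu_{k-1,N}+\beta_k\alpha_{j_k}$. Hence
$$\lambda-\mu=\sum_k\beta_k\,s_{j_N}\cdots s_{j_{k+1}}\alpha_{j_k}$$
is a sum of positive roots. We use induction on its height.

Take words as in Lemma 2.4, and let $x$ be the first label of the top border. By the proof of that lemma, the first top colabel is $x+\langle\mu,\alpha_i^\vee\rangle$ and the first right colabel is $x$.

Suppose that $x>0$ for some such words. The shift by $\alpha_i$ raises the first of these colabels by one, lowers the second by one, and keeps all others. By induction the shifted point is some $b\in B(\lambda)$. Since $\varphi_i(b)>0$, our point is $f_ib$.

Otherwise $\beta_1=0$ for every word $\mathbf j$. All the $B_k'$ have degree at most $0$, so $u$ can be specialized at $\tau=\infty$. The result lies in a Bruhat cell for the opposite Borel subgroup. This cell is indexed by the Demazure product $v$ of those letters among $j_N,\dots,j_1$ for which $\beta_k=0$.

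The element $v$ does not depend on $\mathbf j$. As $j_1$ is arbitrary, $vs_j<v$ for all $j$. So $v=w_0$ and all $\beta_k$ vanish. It follows that $\mu=\lambda$, and the first top colabels show that $\lambda$ is dominant. The right border is then that of $b_\lambda$, so our point is $b_\lambda$. ∎

## 3. Proof of Theorem 1.4 and Corollary 1.7

The inequalities (1.2) come from the following computation. Fix a connected $\Gamma$. A *layer* is a nonempty set consisting of all indices $k$ for which $\gamma_k$ has a given height.

**Lemma 3.1.** *Let $v=s_{d_n}\cdots s_{d_1}$. There is a unique $R\in U$ with*
$$\bar v^{-1}\,z_{d_n}(Q_n,A_n)\cdots z_{d_1}(Q_1,A_1)\in(U^-\cap\bar v^{-1}U\bar v)\,R.$$
*It satisfies*
$$\chi_i(R)=\sum_{(k,L)}\kappa_{k,L}\;A_k^{-1}\prod_{j\in L}Q_j. \tag{3.1}$$
*The sum is over the links with $\gamma_k-\sum_{j\in L}\gamma_j=\alpha_i^\vee$, and the $\kappa_{k,L}$ are nonzero real constants.*

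*Proof.* We have $\bar s_i^{-1}z_i(Q,A)=y_i(-Q)x_i(1/A)$. So the element in question equals
$$\exp(-Q_nF_n)\exp(E_n/A_n)\cdots\exp(-Q_1F_1)\exp(E_1/A_1),$$
where $E_k,F_k$ are real root vectors for $\pm\gamma_k$. The $F_k$ commute by Lemma 1.1. For distinct $k,l$ in one layer, neither $\gamma_k+\gamma_l$ nor $\gamma_k-\gamma_l$ is a root of $G$. Hence $E_k,F_k$ commute with $E_l,F_l$.

We build the product from the right, one layer at a time. Suppose that the earlier layers give $\exp(F)R_0$, where $R_0\in U$ and $F$ is a combination of their $F_j$. Put $E=\sum E_k/A_k$, summed over the next layer.

Let $v'$ be the part of $v$ belonging to the earlier layers. Both $E$ and $F$ lie in the Lie algebra of the unipotent group $\bar v'^{-1}U\bar v'$, whose negative roots are the $-\gamma_j$ of those layers. Hence
$$\exp(E)\exp(F)=\exp(F')R',\qquad R'\in U, \tag{3.2}$$
where $F'$ involves only the earlier layers. The new product is $\exp(F'-\sum Q_kF_k)\,R'R_0$. In particular, at every stage the coefficient of $F_j$ is $-Q_j$ for each $j$ in the most recent layer.

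It remains to find $\chi_i(R')$. By (3.2), it is a polynomial in the coefficients of $E$ and $F$, of weight $\alpha_i^\vee$ under conjugation by the torus. A monomial of degree $e$ in $E$ and degree $f$ in $F$ requires a relation
$$\gamma_{k_1}+\dots+\gamma_{k_e}=\alpha_i^\vee+\gamma_{j_1}+\dots+\gamma_{j_f}, \tag{3.3}$$
with the $k$'s in the new layer and the $j$'s in earlier layers.

We claim that $e=1$ and that all the $j$'s are in the immediately preceding layer. Grade the coroots by the coefficient of $\alpha_1^\vee$ in case (I), and by $\langle\theta,\cdot\rangle$ in case (II). Simple coroots have nonnegative grade. Every $\gamma_k$ has grade $1$, except that $\gamma_n$ has grade $2$ in case (II).

- Suppose that the new layer has grade $1$ and height $t$. Comparing grades in (3.3) gives $f\le e$. Comparing heights then gives $et\le1+e(t-1)$. So $e=1$, and any $\gamma_j$ that occurs has height $t-1$.
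- Suppose that the new layer has grade $2$ and height $2t+1$. Then $f\le2e$, and all earlier heights are at most $t$. So $e(2t+1)\le1+2et$. Hence $e=1$, $f=2$, and both $\gamma_j$ have height $t$.

This proves the claim. Thus $\chi_i(R')$ is linear in $E$. Differentiating (3.2) at $E=0$, we find that it is the $\alpha_i^\vee$-component of $\operatorname{Ad}(\exp(-F))E$.

By the claim, a link $(k,L)$ contributes $A_k^{-1}\prod_{j\in L}Q_j$ times a positive multiple of $\big(\prod_{j\in L}\operatorname{ad}F_j\big)E_k$. This vector is nonzero for $|L|\le1$. For $|L|=2$ it is nonzero as well, because then $k=n$ and the intermediate weight $\theta^\vee-\gamma_j$ is a root of $G$. Summing over the layers gives (3.1). ∎

**Proof of Theorem 1.4(a).** Take a growth diagram for the cascade word, with coordinates (1.5). We show that its right colabels are nonnegative if and only if the first inequality in (1.2) holds for all links of all the $\Gamma_m$.

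This suffices. By transposition, the top colabels then correspond to the second inequality. So Theorem 1.5(b) shows that $\mathbf P$ is a bijection. It preserves the weight, which is $\mu_{0,0}$ on both sides. Finally, Theorem 1.5(a) gives $\mathbf S\mathbf P=\mathbf P\mathbf D$.

Lift the diagram to $g\in Y$. By the formulas of Lemma 2.3, we may prescribe $h_{N,N}$ and the $K$-labels of the staircase to be any positive elements of the required degrees.

Start with the factorization $(\xi,u)$ of $g_{N,N}$ and walk down the staircase, using Lemma 2.2 and its vertical version. We obtain factorizations of the $g_{l,l}$ whose right factors $u_l$ satisfy $u_N=u$ and
$$u_{l-1}\,\bar s_{i_l}=Z_l\,u_l.$$
Here $Z_l=\bar s_{i_l}$ for a dead square, and $Z_l=z_{i_l}(A_{\rm top})$ for a square of type (R2). For type (R3), (2.2) and (2.3) give $Z_l=z_{i_l}(A_{\rm bot},A_{\rm top})$. Therefore
$$Z_1\cdots Z_N=u_0\,\bar w_0\,u^{-1}. \tag{3.4}$$

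By Lemma 1.6, the left side is $\Pi_p\cdots\Pi_1$, where
$$\Pi_m=\bar s_{d_1}\cdots\bar s_{d_{n-1}}\;z_{d_n}(Q_n,A_n)\cdots z_{d_1}(Q_1,A_1).$$
Here $\deg A_k=a_k$, and $\deg Q_k=c_k-a_k'$ for $k<n$.

Let $R_m$ be the element given by Lemma 3.1. It lies in the subgroup generated by the $x_j(t)$ with $j\in\Gamma_m$. We have $\Pi_m\in U_m\,\bar s_{\theta_m}R_m$, where $U_m$ is generated by the root subgroups of the positive roots of $J_{m-1}$ that are not roots of $J_m$.

The Levi subgroup of $J_m$ normalizes $U_m$. By (2.1), $\bar s_{\theta_m}$ commutes with $x_j(t)$ for $j\in J_m$. Descending induction on $m$ now gives
$$\Pi_p\cdots\Pi_m\in U\,\bar w_{J_{m-1}}\,R_p\cdots R_m.$$
Comparing with (3.4), we get $u^{-1}=R_p\cdots R_1$. So $-\chi_i(u)$ is the sum of the expressions (3.1) over all $m$.

We can choose the lift so that no leading terms cancel in this sum. Rescale all the $A_k$ by independent positive real numbers, keeping $h_{N,N}$ fixed, and keeping $A_{\rm left}A_{\rm top}$ fixed in each square of type (R3).

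Rescaling $A_n$ in the $m$-th strip changes the diagonal torus elements of later strips only along $\theta_m$, which is orthogonal to $J_m$. So $H$ is unchanged in every diagonal square of type (R3). By (2.3), the ratios $Q_k/A_k$ are unchanged too. Distinct terms of our sum are therefore multiplied by distinct monomials in the scaling factors.

For a generic rescaling we conclude that
$$\deg\chi_i(u)=\max\Big(\sum_{j\in L}(c_j-a_j')-a_k\Big),$$
where the maximum is over the links of all strips with difference $\alpha_i^\vee$. Lemma 2.5 completes the proof. ∎

**Proof of Theorem 1.4(b).** The case $m=p$ is contained in (a), so let $J=J_m\neq\emptyset$. Let $\nu$ be the length of $w_J$, and put $\pi=w_0w_J$. Since $\pi$ fixes the roots of $J$, the part $0\le k,l\le\nu$ of the diagram of $b$ is a growth diagram for $J$.

Along the top of this part, $w=\pi$ has length $N-\nu$. On the top border of the whole diagram, $w=1$. So all vertical edges above this part are dead. The part is therefore the diagram of $b$ in its $J$-component. Its corner $\mu_{\nu,\nu}$, which is the end of the $m$-th strip, is the highest weight of that component.

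The weights $\mu_{k,l}$ with $k,l\ge\nu$ do not change if the initial reduced words for $w_J$ are replaced by others. For $i\in J$ we have $w_0\alpha_i=w_J\alpha_i$, so $i^*\in J$. We may thus choose these words as in Lemma 2.4. That lemma shows that these weights, and hence the first $m$ strips, are constant on the $J$-component.

So $\mathbf S_J$ fixes the first $m$ strips. By part (a) applied to $J$, it acts on the others as $t_{m+1}\cdots t_p$. ∎

**Proof of Corollary 1.7.** Now let $E_i,F_i$ be the Chevalley generators of $\mathfrak g$. There is a linear involution $\eta$ of $V(\lambda)$ with $\eta E_i=F_{i^*}\eta$ which permutes the canonical basis according to $\mathbf S$ ([12, Chapter 21]; see [13, Section 2.1]). By Theorem 1.3, the required number is $\operatorname{tr}\eta$.

Write $2\rho^\vee=\sum k_i^2\alpha_i^\vee$ with $k_i>0$. Then $e=\sum k_iE_i$ and $f=\sum k_iF_i$ generate a principal $\mathfrak{sl}_2$. Put $\omega=\exp(\frac\pi4(e-f))$. The element $\omega^2$ represents $w_0$ and conjugates $e,f$ to $-f,-e$. Since $k_i=k_{i^*}$, it conjugates $E_i,F_i$ to $-F_{i^*},-E_{i^*}$.

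Let $\sigma$ act on the weight space of $\mu$ by $(-1)^{\operatorname{ht}(\lambda-\mu)}$. It anticommutes with all $E_i$ and $F_i$. By Schur's lemma, the involution $\omega\sigma\omega^{-1}=\omega^2\sigma$ equals $\pm\eta$.

By Weyl's character formula, $\operatorname{tr}\sigma$ is the stated limit. Both this limit and $\operatorname{tr}\eta$ are nonnegative, so they are equal. ∎

## 4. Appendix. Domino tableaux type by type

**Proof of Lemma 1.1.** In case (I) the word is $(1,2,\dots,r)$, and the assertions are immediate.

In case (II), every positive coroot other than $\theta^\vee$ pairs with $\theta$ to $0$ or $1$. Those of pairing $1$ come in pairs $\{\gamma,\theta^\vee-\gamma\}$. Since $\operatorname{ht}\theta^\vee$ is odd, exactly one member of each pair is on our list. So $s_\theta$ has length $2n-1$. A coroot $\gamma_k+\gamma_l$ could only be $\theta^\vee$, and heights exclude this.

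If $\gamma_k$ is a sum of two positive coroots, one of them occurs earlier on the list. Thus each initial segment of the list, and its complement among the positive coroots, is closed under addition. The initial segments are therefore inversion sets, which gives the word. The palindrome represents $s_\theta$ and has $2n-1$ letters, so it is reduced. ∎

Here are the words $(d_1,\dots,d_n)$, with layers separated by semicolons.

| Type | Word |
|---|---|
| $A_r,B_r,C_r$ | $1;\,2;\,\dots;\,r$ |
| $D_r$ | $2;\ 1,3;\ 2,4;\ \dots;\ r-3,r-1,r;\ r-2$ |
| $E_6$ | $2;\ 4;\ 3,5;\ 1,4,6;\ 2,3,5;\ 4$ |
| $E_7$ | $1;\ 3;\ 4;\ 2,5;\ 4,6;\ 3,5,7;\ 1,4,6;\ 2,3,5;\ 4$ |
| $E_8$ | $8;\ 7;\ 6;\ 5;\ 4;\ 2,3;\ 1,4;\ 3,5;\ 4,6;\ 2,5,7;\ 4,6,8;\ 3,5,7;\ 1,4,6;\ 2,3,5;\ 4$ |
| $F_4$ | $4;\ 3;\ 2;\ 1,3;\ 2,4;\ 3$ |
| $G_2$ | $1;\ 2;\ 1$ |

For $D_4$ the word is $2;\,1,3,4;\,2$.

In the proof of Lemma 3.1, the element $v'$ sends $\gamma_k$ to $\alpha_{d_k}^\vee$ on the new layer. It sends $\gamma_j$ to $-\alpha_{d_j}^\vee$ on the preceding layer. So the links are $(1,\emptyset)$ and the pairs $(k,\{j\})$, where $j$ is in the layer preceding that of $k$ and the nodes $d_j,d_k$ are adjacent.

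The one exception is $k=n$ in case (II). There the multisets $L$ are as follows.

- In types $B_r$ and $G_2$, the only one is $\{n-1,n-1\}$.
- In type $F_4$, they are $\{6,6\}$ and $\{6,7\}$.
- In types $D$ and $E$, they are the three two-element subsets of $\{n-3,n-2,n-1\}$.

**Types $A$ and $C$.** Write $\lambda$ as a partition $(\lambda_1,\dots,\lambda_{r+1})$, with $\lambda_{r+1}=0$ in type $C$. Put $c_0=M_0=0$ and $\kappa_k=\lambda_k+c_{k-1}-c_k$ for $1\le k<r$. The end of a strip, restricted to the next diagram of the cascade, is $\kappa=(\kappa_1,\dots,\kappa_{r-1})$. With $\kappa_0=\infty$ and $\kappa_r=0$, formula (1.1) gives
$$M_k-(2c_{k-1}-M_{k-1})=\min(\lambda_k,\kappa_{k-1})-\max(\lambda_{k+1},\kappa_k). \tag{4.1}$$

These numbers are nonnegative exactly when $\lambda/\kappa$ is a skew shape with columns of length at most two. In that case (4.1) counts the cells of row $k$ that are alone in their columns. All the $M_k$ are even exactly when all the numbers (4.1) are even.

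So a domino strip in our sense is one in the sense of [2]: a skew shape tiled by dominoes, none of which shares a horizontal edge with another.

In type $A$ we recover the domino tableaux of [2]. By Theorem 1.4(b), a self-evacuating tableau goes to the chain of shapes obtained by rectifying its entries in the intervals $[m+1,r+1-m]$. The inverse of the map $\mathbf P$ of [2], a product of successive promotions, produces the same chain. Thus the two bijections coincide.

In type $C_r$, the fixed points of $\mathbf S$ correspond to the chains
$$\emptyset=\Lambda_0\subset\Lambda_1\subset\dots\subset\Lambda_r=\lambda$$
in which $\Lambda_k$ has at most $k$ rows and each $\Lambda_k/\Lambda_{k-1}$ is a domino strip. These are the ordinary domino tableaux with entries at most $r$ in which the entry $k$ occurs only in the first $k$ rows.

**Type $B$.** Formula (4.1) holds for $k<r$. The number $M_r=2(\lambda_r+c_{r-1})$ is even exactly when $\lambda$ is not a spin weight. The last inequality (1.4) reads $\min(\lambda_r,\kappa_{r-1})\ge0$.

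Thus spin weights have no fixed points. For other weights we obtain chains as in type $C$, with one relaxation. We require only that $\Lambda_k/\Lambda'$ be a domino strip, where $\Lambda'$ is either $\Lambda_{k-1}$ or a partition obtained from it by adding one cell in row $k$.

**Type $G_2$.** For $\lambda=x\omega_1+y\omega_2$, a domino tableau is a pair of integers $(c_1,c_2)$ such that
$$M_1=\min(c_1,x),\qquad M_2=\min(c_2,y+c_1),\qquad M_3=x-2c_1+3c_2$$
are even and
$$M_1\ge0,\qquad M_2\ge2c_1-M_1,\qquad M_3\ge2(2c_2-M_2).$$
The second strip requires that $x+2y-c_2=M_3+2(y+c_1-2c_2)$ be even and nonnegative, and this follows from the conditions above.

For example, when $x=y=2$ the domino tableaux are
$$(0,0),\ (0,2),\ (0,4),\ (0,6),\ (2,2),\ (2,4),\ (2,6),\ (3,4),\ (4,6).$$
There are nine of them, in agreement with Corollary 1.7.
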